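# Exact Kerr Multipoles from Strings of Finite Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N$ we prove that there are classical open and closed bosonic strings in flat four-dimensional spacetime, with finite mass and finitely many harmonics, whose multipoles equal those of root-Kerr and Kerr exactly through order $N$. For closed strings the equality can hold at every instant, without a period average. The least value of $\alpha'M^2/J$ that permits this grows linearly with $N$. In particular, no classical string of finite mass has all the Kerr multipoles.

---

The multipole moments of a Kerr black hole [1] depend only on its mass $M$ and specific spin $\vec a=\vec J/M$ [2]. On shell they resum to a factor $e^{\pm\vec k\cdot\vec a}$ in the three-point coupling to a graviton. The same factor in the coupling to a photon defines root-Kerr [3,4]. Since string theory fixes all amplitudes of a given state, it is natural to ask which strings carry this factor.

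The leading Regge trajectory does not [5], and neither do the subleading trajectories examined in [6]. Firrotta [7] recently found spiraling classical strings whose couplings converge to it. That agreement is asymptotic. It requires $\alpha'M^2/J\to\infty$, its error estimates are inverse powers of the mass, and it concerns averages over a period that diverges in the limit.

In this Letter we obtain exact agreement at finite mass, through any prescribed order and including all nonaxisymmetric moments. For closed strings we also remove the average. We then prove lower bounds, valid for arbitrary classical strings, which show that the mass we use is optimal up to a constant factor.

The construction keeps the spherical weight of [7] but replaces the spiral by finitely many rings. Their latitudes are fixed by a topological argument of the kind used for quadrature by Kane [8] and by Bondarenko, Radchenko and Viazovska [9]. At $a=0$, the electric half of the problem on a sphere is that of spherical design curves, whose optimal length was found up to constants by Ehler and Gröchenig [10]; see also [11]. Here the weight is nonuniform, the circulation is prescribed too, and the lower bounds must cover curves that lie on no sphere.

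*Strings and their multipoles—* A generating curve is a $T$-periodic Lipschitz curve $\vec r(t)$ with $|\dot{\vec r}|=1$. Brackets $\langle\cdot\rangle$ denote period averages. In the rest frame, the wave equation and the Virasoro constraints are solved by

$$
X^0=t,\qquad \vec X=\tfrac12\big[\vec r_L(t+\sigma)+\vec r_R(t-\sigma)\big]. \tag{1}
$$

A closed string has two independent generating curves, $0\le\sigma<T$, and mass $M=\mathcal TT$, where $\mathcal T=1/(2\pi\alpha')$. An open string has $\vec r_L=\vec r_R=\vec r$, $0\le\sigma\le T/2$, and $M=\mathcal TT/2$. In both cases $\vec a=(\vec a_L+\vec a_R)/2$, with $\vec a_{L,R}=\frac12\langle\vec r_{L,R}\times\dot{\vec r}_{L,R}\rangle$. We take $\vec a=a\hat z$ with $a>0$ and measure the mass by

$$
\mu:=\frac{T}{4\pi a}=
\begin{cases}\alpha'M^2/J&\text{(open)},\\ \alpha'M^2/(2J)&\text{(closed)}.\end{cases} \tag{2}
$$

The leading Regge trajectory has $\mu=1$.

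For an oriented orthonormal frame $(\vec e_1,\vec e_2,\vec e_3)$, the three-point kinematics are $k^0=0$, $\vec k=\kappa(\vec e_1+i\vec e_2)$ and $\varepsilon_h=(1,h\vec e_3)$, with $h=\pm1$. The normalized photon coupling of an endpoint is [7]

$$
\mathcal F^{(h)}(\kappa)=\big\langle(1-h\,\vec e_3\cdot\dot{\vec r})\,e^{i\kappa Z}\big\rangle,\qquad Z:=(\vec e_1+i\vec e_2)\cdot\vec r. \tag{3}
$$

The weight $(1-h\vec e_3\cdot\dot{\vec r})\,dt/T$ is a probability measure.

For a homogeneous harmonic polynomial $H$ of degree $\ell$, define the electric and magnetic multipoles

$$
E[H]=\langle H(\vec r)\rangle,\qquad B[H]=\frac{\langle(\vec r\times\dot{\vec r})\cdot\nabla H\rangle}{\ell+1}. \tag{4}
$$

Since $(\vec e_1+i\vec e_2)\cdot(\vec r\times\dot{\vec r})=i(r_3\dot Z-Z\dot r_3)$, an integration by parts gives

$$
\mathcal F^{(h)}=\sum_{\ell\ge0}\frac1{\ell!}\,(E-ihB)\big[(i\vec k\cdot\vec x)^\ell\big]. \tag{5}
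$$

The powers $(\vec k\cdot\vec x)^\ell$ span the harmonic polynomials. Hence $\mathcal F^{(h)}=e^{h\vec k\cdot\vec a}+O(\kappa^{N+1})$ holds for all frames and both helicities if and only if

$$
E[H]+iB[H]=H(i\vec a)\quad\text{for all real }H\text{ with }\ell\le N. \tag{6}
$$

We then say that the string *matches root-Kerr through order $N$*.

We will use Laplace's formula for the zonal harmonics,

$$
Y_\ell(\vec x;\hat n):=|\vec x|^\ell P_\ell(\hat n\cdot\hat x)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\big[(\hat n+i\vec e_\alpha)\cdot\vec x\big]^\ell, \tag{7}
$$

where $\vec e_\alpha$ runs over the unit vectors orthogonal to $\hat n$. It gives $|Y_\ell|\le|\vec x|^\ell$ and $|\nabla Y_\ell|\le\ell|\vec x|^{\ell-1}$. The axial multipoles $E_\ell,B_\ell$ are those of $Y_\ell(\,\cdot\,;\hat z)$.

With $u_{L,R}=(1,\dot{\vec r}_{L,R})$, the stress tensor of a closed string and its instantaneous graviton coupling are

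$$
\begin{aligned}
\Theta^{\mu\nu}(t,\vec x)&=\mathcal T\int_0^Td\sigma\,u_L^{(\mu}u_R^{\nu)}\,\delta^3(\vec x-\vec X),\\
\mathcal G^{(2h)}(t,\kappa)&=\frac1M\int d^3x\,\varepsilon_{h\mu}\varepsilon_{h\nu}\Theta^{\mu\nu}e^{i\vec k\cdot\vec x}.
\end{aligned} \tag{8}
$$

Averaging over $t$ makes $t\pm\sigma$ independent, so that [7,12]

$$
\langle\mathcal G^{(2h)}\rangle(\kappa)=\mathcal F_L^{(h)}(\kappa/2)\,\mathcal F_R^{(h)}(\kappa/2). \tag{9}
$$

The Taylor coefficients of Eq. (9) are the mass and current multipoles of the averaged linearized field [13]. The string *matches Kerr through order $N$* if $\langle\mathcal G^{(2h)}\rangle=e^{h\vec k\cdot\vec a}+O(\kappa^{N+1})$ for all frames and both helicities.

*Exact matching and its cost—* Fix $N\ge1$ and a radius $R$ with $b:=a/R<\sqrt2-1$, which is the full range treated in [7]. Set

$$
\delta_b:=\frac{(1-b)^2(1+b)(1-2b-b^2)}{(1+b^2)^2}>0. \tag{10}
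$$

We prove four statements.

**(I)** For every $\mu>4(N+2)/(b\delta_b)$ there is an open string with finitely many harmonics, contained in the ball $|\vec x|\le R$, that matches root-Kerr through order $N$. By Eq. (9), its folded double cover matches Kerr through order $N$.

**(II)** For every $\mu>8(N+2)/(b\delta_b)$ there is a closed string with finitely many harmonics, contained in the same ball, such that

$$
\mathcal G^{(2h)}(t,\kappa)=e^{h\vec k\cdot\vec a}+O(\kappa^{N+1})\quad\text{at every time }t. \tag{11}
$$

**(III)** Every open string that matches root-Kerr through order $N$ has $\mu>(N+2)/25$. Every closed string that matches Kerr through order $N$ has $\mu\ge c_0(N+2)$, with an absolute constant $c_0>0$. No symmetry or size is assumed.

**(IV)** If open strings contained in a fixed ball $|\vec x|\le R_0$ have axial multipoles converging to those of root-Kerr, then $R_0\ge(1+\sqrt2)a$.

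At $b=1/6$ we have $\delta_b=4025/8214$ and $4/(b\delta_b)<49$. The infimum $\mu_N$ of $\mu$ over open strings that match through order $N$ therefore obeys

$$
\frac{N+2}{25}\le\mu_N\le49\,(N+2). \tag{12}
$$

The same linear law, with other constants, holds for closed strings with or without the average.

*Root-Kerr from finitely many rings—* We start from the weight of [7], $W_b(\theta)=f_b(\cos\theta)+\sin\theta\,G_b(\cos\theta)$ on $-\pi<\theta\le\pi$, where

$$
f_b=\sum_{\ell\ge0}(2\ell+1)\operatorname{Re}(ib)^\ell\,P_\ell,\qquad
G_b=\sum_{\ell\ge1}\frac{2\ell+1}{\ell}\operatorname{Im}(ib)^\ell\,P'_\ell. \tag{13}
$$

The Appendix shows that $W_b\ge\delta_b$.

Let the *ring* $\theta$ be the circle of radius $R|\sin\theta|$ at height $R\cos\theta$. It is traversed once about $\hat z$, in the sense given by the sign of $\sin\theta$. Its nonaxisymmetric multipoles vanish, and its contribution to $T(E_\ell+iB_\ell)$ is $2\pi R^{\ell+1}|\sin\theta|\,p_\ell(\theta)$, with

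$$
p_\ell(\theta)=P_\ell(\cos\theta)+\frac{i\sin\theta\,P'_\ell(\cos\theta)}{\ell+1}.
$$

Orthogonality of the $P_\ell$, and of the $P'_\ell$ with weight $1-u^2$, gives

$$
\frac14\int_{-\pi}^{\pi}|\sin\theta|\,W_b\,p_\ell\,d\theta=(ib)^\ell,\qquad
\frac14\int_{-\pi}^{\pi}|\sin\theta|\,p_\ell\,d\theta=\delta_{\ell0}. \tag{14}
$$

An endpoint can traverse a ring only an integer number of times, so these integrals must become sums with unit weights. The following rule is proved in the Appendix.

**Quadrature rule.** Let $\nu$ be continuous on the circle, with $\min\nu>N+2$. There are $K=\lceil\int\nu\,d\theta\rceil$ distinct angles $\theta_j$, one of them equal to $\pi/2$, such that

$$
\sum_{j=1}^K|\sin\theta_j|\,p(\theta_j)=\int_{-\pi}^{\pi}\nu(\theta)\,|\sin\theta|\,p(\theta)\,d\theta \tag{15}
$$

for every trigonometric polynomial $p$ of degree at most $N$.

Parallel rings do not form a connected curve. We therefore use two families, one about the $z$ axis and one about the $x$ axis, with densities

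$$
\nu_z=\frac{T}{8\pi R}\Big(W_b-\frac{\delta_b}2\Big),\qquad \nu_x=\frac{T}{8\pi R}\,\frac{\delta_b}2. \tag{16}
$$

Both densities are at least $\mu b\delta_b/4$, which exceeds $N+2$ under the hypothesis of (I). By Eqs. (14) and (15) at $\ell=0$, the two families have lengths $T(1-\delta_b/2)$ and $T\delta_b/2$. For $1\le\ell\le N$, the $x$ family has no multipoles, and the $z$ family has exactly $E_\ell+iB_\ell=(ia)^\ell$.

Each family contains its own equator. The equator $z=0$ meets every $x$ ring, and the equator $x=0$ meets every $z$ ring. We discard any rings of zero length and splice the others together at intersection points, keeping their orientations. This gives a single generating curve $\vec r_0$ of period $T$, with finitely many corners, that satisfies Eq. (6).

The corners can be removed at no cost in mass. The precise statement, also proved in the Appendix, is the following.

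**Finite-harmonic deformation.** For every $\epsilon>0$ there are an integer $D$ and a neighborhood $\mathcal U$ of the root-Kerr values, in the space of real multipoles of degrees $1,\dots,N$, with this property. Every point of $\mathcal U$ is attained by a generating curve of period $T$ that is a trigonometric polynomial of degree at most $D$ and stays within $\epsilon$ of $\vec r_0$.

The inequality in (I) is strict, so we may build $\vec r_0$ on a sphere slightly smaller than $R$. For small $\epsilon$ the deformed curve lies inside the ball of radius $R$, and so does the worldsheet (1). This proves (I).

*Kerr without a period average—* We now assign almost all the spin to the left-movers and let the right-movers run rapidly around a small circle. Loops supported by such fine structure appear in [14]. The deformation above lets us cancel the effect of the small circle exactly.

Apply the ring construction with $(a,R)$ replaced by $(2a,2R)$. The densities (16) are then at least $\mu b\delta_b/8>N+2$, under the hypothesis of (II). Fix the resulting $D$ and $\mathcal U$. For a positive integer $q$, take

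$$
\vec r_R(t)=\rho\,\big(\cos(t/\rho),\sin(t/\rho),0\big),\qquad\rho=\frac{T}{2\pi q}.
$$

By Eq. (9), we need

$$
\mathcal F_L^{(h)}=e^{2h\vec k\cdot\vec a}\big/\mathcal F_R^{(h)}+O(\kappa^{N+1}). \tag{17}
$$

Equation (5) identifies sets of real multipoles with series $g_1(i\vec k)-ih\,g_2(i\vec k)$ modulo $\vec k^2$, where $g_1,g_2$ have real coefficients, $g_1(0)=1$ and $g_2(0)=0$. Since $(ih)^2=-1$, these series form a group under multiplication. Thus Eq. (17) prescribes real multipoles for $\vec r_L$.

As $q\to\infty$, $\mathcal F_R^{(h)}\to1$ order by order, so the prescribed multipoles enter $\mathcal U$. For all large $q$, Eq. (17) therefore has a solution $\vec r_L$ of degree at most $D$, and the string lies in the ball of radius $R$. Here $D$ does not depend on $q$.

Every moment $\int d^3x\,\Theta^{\mu\nu}x^{i_1}\cdots x^{i_\ell}$ with $\ell\le N$ is a finite sum of terms

$$
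\int_0^Td\sigma\,A(t+\sigma)\,C(t-\sigma)=T\sum_{j\in\mathbb Z}A_jC_j\,e^{4\pi ijt/T}, \tag{18}
$$

with $A$ built from $\vec r_L$ and $C$ from $\vec r_R$. The Fourier coefficient $A_j$ vanishes for $|j|>(N+1)D$, and $C_j$ vanishes unless $q$ divides $j$. For $q>(N+1)D$ only $j=0$ remains. All these moments are then constant in time and equal to their averages, which proves (II).

*The least mass—* The lower bound compares two facts. The root-Kerr weight is spread smoothly over any sphere that encloses the curve. An endpoint, however, cannot leave its outermost position faster than light.

Consider any generating curve with $\langle\vec r\rangle=0$. From now on $R:=\max|\vec r|$, attained at $\vec r(0)=R\hat n$, so that $T\ge2R$. For an integer $m\ge0$, define $w_\ell$ and a harmonic polynomial $\mathcal K$ by

$$
\frac{\big[\sum_{\ell\le m}(2\ell+1)P_\ell(u)\big]^2}{(m+1)^2}=\sum_{\ell\le2m}w_\ell P_\ell(u),\qquad
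\mathcal K(\vec x)=\sum_{\ell\le2m}w_\ell\frac{Y_\ell(\vec x;\hat n)}{R^\ell}. \tag{19}
$$

By the maximum principle, $\mathcal K\ge0$ in the ball. Orthogonality gives $w_0=1$, and positivity of the square gives $w_\ell\le2\ell+1$. Also $w_\ell\ge0$, because products of Legendre polynomials have nonnegative Legendre coefficients.

Evaluating the first identity in Eq. (19) and its derivative at $u=1$ yields

$$
\sum w_\ell=(m+1)^2,\qquad\sum\ell(\ell+1)\,w_\ell=m(m+2)(m+1)^2.
$$

The Cauchy–Schwarz inequality then gives $\sum(\ell+\frac12)w_\ell\le(m+1)^3$, that is, $\sum\ell w_\ell\le(m+\frac12)(m+1)^2$. With the gradient bound from Eq. (7) and $|\dot{\vec r}|\le1$, we obtain

$$
\mathcal K(\vec r(t))\ge(m+1)^2\Big[1-\big(m+\tfrac12\big)\frac{|t|}R\Big].
$$

For $m\ge1$ the interval $|t|\le R/(m+\frac12)$ is shorter than a period. Integrating over it, and using $\mathcal K\ge0$ elsewhere, gives

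$$
\langle\mathcal K\rangle\ge\frac{(m+1)^2}{m+\frac12}\,\frac RT\ge\Big(m+\frac32\Big)\frac RT. \tag{20}
$$

The final bound also holds for $m=0$, since then $\mathcal K=1$ and $T\ge2R$.

For an open string $b=a/R\le\frac12$. The root-Kerr value of $\langle\mathcal K\rangle$ is

$$
\operatorname{Re}\mathcal K(i\vec a)=\int\frac{d\Omega}{4\pi}\,f_b(\hat z\cdot\hat x)\,\mathcal K(R\hat x)\le\max f_b\le\frac{1+b^2}{(1-b^2)^{3/2}}<1.93, \tag{21}
$$

where we used the closed form (A1). If the string matches through order $N$, take $m=\lfloor N/2\rfloor$. Equations (20) and (21) give $T>(N+2)R/3.86$. Hence $\mu\ge T/(2\pi R)>(N+2)/25$, which is the first half of (III).

For closed strings, errors in the two factors of Eq. (9) can cancel, as they do in Eq. (17). The Appendix shows that such cancellations change only the constant.

The same argument fixes the best possible rate of convergence. For an open string with its center of mass at the origin, let $\Delta$ be the supremum of $|\mathcal F^{(h)}-e^{h\vec k\cdot\vec a}|$ over frames, helicities and $|\kappa|\le1/a$. At large $\mu$, statement (I) with $R=6a$ and $N=\lfloor\mu/49\rfloor-2$ gives a string with $\Delta\le2\sum_{\ell>N}6^\ell/\ell!$.

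Conversely, for any open string take $m=\lceil6\pi\mu\rceil$. Then $\langle\mathcal K\rangle\ge3$ by Eq. (20), which exceeds Eq. (21) by more than 1. So for some $\ell\le2m$, the error in $\langle Y_\ell\rangle$ is at least $R^\ell/(m+1)^2$. By Eq. (7), the same holds for $\langle Z^\ell\rangle$ in some frame. Cauchy's estimate for the helicity average of Eq. (3) gives $\Delta\ge1/[(2m)!\,(m+1)^2]$. Therefore

$$
-\log\,\inf\Delta\ \asymp\ \mu\log\mu\qquad(\mu\to\infty), \tag{22}
$$

where the infimum is taken at fixed $\mu$ and $\asymp$ means equality up to bounded factors. The error estimates in [7] are of order $1/\mu$.

*The least radius—* To prove (IV), choose any $R'>R_0$ and use units with $R'=1$. The Poisson kernel $\Pi(\vec x;\hat n)=\sum(2\ell+1)Y_\ell(\vec x;\hat n)$ is positive for $|\vec x|<1$. Put $\hat n_\alpha=(\cos\alpha,\sin\alpha,0)$. The addition theorem for Legendre polynomials gives

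$$
\begin{aligned}
0&\le\int_0^{2\pi}\frac{d\alpha}{2\pi}\Big\langle\Pi(\vec r;\hat n_\alpha)\big[1-(\hat z\times\hat n_\alpha)\cdot\dot{\vec r}\,\big]\Big\rangle\\
&=1+\sum_{\ell\ge1}(2\ell+1)\Big[P_\ell(0)E_\ell-\frac{P'_\ell(0)}{\ell}B_\ell\Big].
\end{aligned}
$$

Since $|E_\ell|,|B_\ell|\le R_0^\ell$ with $R_0<1$, we may pass to the limit term by term. With $b=a/R'<\frac12$, Eqs. (13) and (A1) give

$$
0\le W_b(-\pi/2)=\frac{(1-b)(1-2b-b^2)}{(1-b^2)^{3/2}}. \tag{23}
$$

Thus $b\le\sqrt2-1$, and letting $R'\to R_0$ proves (IV). In [7] the number $\sqrt2-1$ arose as a restriction on one ansatz. It is in fact a causality bound on all open strings, and (I) approaches it.

*Conclusion and outlook—* Classical strings of finite mass can carry any finite number of Kerr multipoles exactly. The largest attainable number is proportional to $\alpha'M^2/J$, up to bounded factors. The lower bounds use only $|\dot{\vec r}|\le1$, so they also cover strings with kinks and strings that move in additional dimensions.

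The proofs of (III) give the stronger estimate $T\gtrsim NR$. A string that matches through order $N$ therefore has compactness $GM/R\gtrsim NG\mathcal T$, and its self-gravity cannot be neglected once $N\sim1/(G\mathcal T)$.

Several questions remain. Our solutions come from fixed-point arguments, and we have neither a closed form for them nor a bound on their number of harmonics. The constants in Eq. (12) are not sharp. Statement (IV) extends to folded closed strings through Eq. (9), but we have not proved it for general closed strings. Finally, Eq. (11) does not exclude radiation at wavelengths shorter than the string. Since our solutions excite finitely many oscillators at finite mass, they are natural input for the coherent-state amplitudes of [6], where their emission and Compton scattering can be studied.

## End Matter

*Appendix—*

*Positivity of the weight.* With $d=1-b^2-2ibu$, the Legendre generating function sums Eq. (13), for $0<b<1$, to [7]

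$$
f_b=\operatorname{Re}\frac{1+b^2}{d^{3/2}},\qquad
(1-u^2)\,G_b=\operatorname{Im}\frac{ib(3-b^2)-u(1-3b^2)}{d^{3/2}}. \tag{A1}
$$

Set $u=\cos\theta$, write $\sqrt d=S-iS'$ with $S>0$, and let $\eta=S'^2\in[0,b^2]$. Then

$$
SS'=bu,\quad S^2=1-b^2+\eta,\quad|d|=1-b^2+2\eta,\quad b^2\sin^2\theta=(1+\eta)(b^2-\eta).
$$

Define $\chi=b\sin\theta/(1+\eta)\in[-b,b]$. Using $d^{-3/2}=(S+iS')^3/|d|^3$, we find

$$
\begin{aligned}
|d|^3f_b&=S(1+b^2)(1-b^2-2\eta),\\
|d|^3\sin\theta\,G_b&=S\chi\big[(3-b^2)(1-b^2)+2(1-3b^2)\eta\big].
\end{aligned}
$$

Substituting $\eta=(b^2-\chi^2)/(1+\chi^2)$, the sum factorizes:

$$
W_b=\frac{S(1+\eta)}{(1-b^2+2\eta)^3}\,(1+\chi)^2\,\big[1-3b^2+(1+b^2)\chi\big]. \tag{A2}
$$

The last factor is the one that fixes the sign in [7]. It is at least $(1+b)(1-2b-b^2)$. The middle factor is at least $(1-b)^2$. The first decreases with $\eta$ and equals $(1+b^2)^{-2}$ at $\eta=b^2$. Hence $W_b\ge\delta_b$ for $b<\sqrt2-1$.

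*Proof of the quadrature rule.* Let $V$ be the space of functions $f=|\sin\theta|\,p(\theta)$, with $p$ a real trigonometric polynomial of degree at most $N$. Give $V$ any Euclidean norm. For $f\ne0$ put

$$
c=\max f\ge f(0)=0,\qquad I=\int(c-f)\,d\theta>0.
$$

We first bound the total variation of $f$. Let $n=N+1$, $F=\sin\theta\,p$ and $s=\operatorname{sgn}\sin\theta$. Then $F$ has degree at most $n$, $\|F-cs\|_1=I$, and $\operatorname{Var}f=\|F'\|_1$.

Let $n'$ be the odd member of $\{n+1,n+2\}$. The function $\operatorname{sgn}\sin n'\theta$ is orthogonal to $F$, and its integral against $s$ is $2\pi/n'$. Therefore $2\pi c\le(n+2)I$.

The Nikolskii–Stechkin inequality [15] states that a trigonometric polynomial of degree at most $n$ obeys $\|F'\|_1\le\frac n2\|F(\cdot+\pi/n)-F\|_1$. Since $\|s(\cdot+\pi/n)-s\|_1=4\pi/n$, we get

$$
\operatorname{Var}f\le nI+2\pi c\le2(N+2)\,I. \tag{A3}
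$$

Next we attach nodes to each $f\in V$. Let $\pi_f$ be the probability measure proportional to $e^fd\theta$. Starting at $\theta_1=\pi/2$, cut the circle into $K$ arcs of equal $\pi_f$ measure. The cut points $\theta_j(f)$ are distinct and depend continuously on $f$. Hence

$$
\Lambda_f(g)=\sum_jg(\theta_j(f))-\int\nu g\,d\theta
$$

defines a continuous map $f\mapsto\Lambda_f$ from $V$ to its dual.

On each arc, $f$ differs from the mean of its two endpoint values by at most half its variation on that arc. Thus $\sum_jf(\theta_j)\ge K\int f\,d\pi_f-\frac12\operatorname{Var}f$. Also $\int\nu f\le Kc-I\min\nu$, because $c\ge0$ and $\int\nu\le K$. With Eq. (A3), this gives

$$
\Lambda_f(f)\ge(\min\nu-N-2)\,I-K\Big(c-\int f\,d\pi_f\Big). \tag{A4}
$$

The functional $I$ is continuous, positive and homogeneous of degree one. The first term is therefore at least a positive multiple of $\|f\|$.

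The Lipschitz constant of $f$ is $O(\|f\|)$. For large $\|f\|$, we thus have $f\ge c-1$ on an arc of length at least a constant times $1/\|f\|$. Jensen's inequality then gives

$$
\int f\,d\pi_f\ge\log\int e^f\frac{d\theta}{2\pi}\ge c-O(\log\|f\|).
$$

So $\Lambda_f(f)>0$ on a sufficiently large sphere in $V$. By Brouwer's theorem, a continuous vector field pointing outward on a sphere vanishes somewhere inside it. The nodes at such a zero satisfy Eq. (15).

*Proof of the finite-harmonic deformation.* For $\vec c\in\mathbb R^3$ and an integrable $T$-periodic $\vec v$, consider the closed curve $\vec r=\vec c+\int_0^t(\vec v-\langle\vec v\rangle)\,dt'$. Let $\Phi(\vec c,\vec v)$ list $\langle\vec v\rangle$ and the real multipoles (4) of this curve in degrees $1,\dots,N$. This is a continuous polynomial map on $\mathbb R^3\times L^1$. Let $(\vec c_0,\vec v_0)$ describe the ring curve $\vec r_0$.

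*Step 1: the constraints are independent.* We claim that translations and the speed-preserving variations $\delta\vec v=\vec\xi\times\vec v_0$, with $\vec\xi$ bounded, produce every first-order change of $\Phi$. Otherwise, some nonzero linear combination of the components of $\Phi$ is stationary under all of them. Such a combination has the form

$$
\vec w\cdot\langle\vec v\rangle+\big\langle U(\vec r)+\vec A(\vec r)\cdot\dot{\vec r}\big\rangle,\qquad
\vec A=\sum_\ell\frac{\nabla Q_\ell\times\vec x}{\ell+1}. \tag{A5}
$$

Here $U$ and $Q=\sum Q_\ell$ are harmonic polynomials of degree at most $N$ without constant term, and $\nabla\times\vec A=\nabla Q$.

A displacement $\delta\vec r=\zeta(t)\hat z$ supported on an arc of a $z$ ring preserves the speed to first order and leaves $\langle\vec v\rangle$ unchanged. Stationarity gives $\hat z\cdot(\nabla U+\dot{\vec r}_0\times\nabla Q)=0$ on that ring. At the point $R(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$, with signed $\theta$, this reads

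$$
\partial_zU-\cos\phi\,\partial_xQ-\sin\phi\,\partial_yQ=0 \tag{A6}
$$

for all $\phi$ and every nonpolar node $\theta=\theta_j$.

The left side has degree less than $N$ in $\theta$, and there are at least $K-2>2N$ such nodes. So Eq. (A6) holds for all $\theta$. The substitution $(\theta,\phi)\to(-\theta,\phi+\pi)$ fixes the point and reverses the $Q$ terms. Hence $\partial_zU=0$ and $(x\partial_x+y\partial_y)Q=0$ on the sphere. In the same way, the $x$ rings give $\partial_xU=0$ and $(y\partial_y+z\partial_z)Q=0$ there.

Suppose $Q\neq0$. At its maximum on the sphere, Hopf's lemma makes $\nabla Q$ a positive multiple of $\vec x$. This forces $x^2+y^2=y^2+z^2=0$, which is impossible. Thus $Q=0$.

The harmonic functions $\partial_xU$ and $\partial_zU$ vanish on the sphere and hence everywhere, so $U$ is a multiple of $y$. Stationarity under translations gives $U=0$. Finally, $\vec w\cdot\langle\vec\xi\times\vec v_0\rangle=0$ for all $\vec\xi$ makes $\vec w$ parallel to every tangent of $\vec r_0$, so $\vec w=0$. This proves the claim.

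*Step 2: a finite family of deformations.* Call $\vec\xi$ *circular* if

$$
\vec\xi=\hat e\cos(2\pi jt/T)+\hat e'\sin(2\pi jt/T),
$$

with $\hat e,\hat e'$ orthonormal and $j\ge0$ an integer. Circular fields span the vector trigonometric polynomials, which are dense in $L^1$. So finitely many circular fields $\vec\xi_i$, together with translations, already suffice in Step 1.

Let $O_{\boldsymbol\beta}(t)$ be the product of the rotations through constant angles $\beta_i$ about the unit vectors $\vec\xi_i(t)$. By Rodrigues' formula, its entries are trigonometric polynomials of degree bounded independently of $\boldsymbol\beta$. (Products of rotations were used to describe finite-harmonic strings in [16].) Define

$$
\Psi_{\vec v}(\vec c,\boldsymbol\beta)=\Phi(\vec c,O_{\boldsymbol\beta}\vec v).
$$

The differential of $\Psi_{\vec v_0}$ at $(\vec c_0,0)$ is onto. Restrict to an affine subspace on which it is bijective, and to a small closed ball $\mathcal B$ about $(\vec c_0,0)$ on which $\Psi_{\vec v_0}$ is a diffeomorphism.

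As $\vec v\to\vec v_0$ in $L^1$, $\Psi_{\vec v}\to\Psi_{\vec v_0}$ uniformly on $\mathcal B$. By homotopy invariance of the degree, $\Psi_{\vec v}(\mathcal B)$ contains a fixed neighborhood of $\Phi(\vec c_0,\vec v_0)$ for all $\vec v$ close enough to $\vec v_0$.

*Step 3: choice of $\vec v$.* We can take $\vec v$ to be a trigonometric polynomial of unit length, by the density argument for polynomial loops [17]. First approximate $\vec v_0$ in $L^1$ by a continuous loop on $S^2$. This loop is contractible. Subdividing a contraction writes it as a finite product of rotations $\exp(\vec\zeta_j(t)\times)$ acting on a constant unit vector, with $\vec\zeta_j$ continuous and periodic.

Next approximate each $\vec\zeta_j$ uniformly by a linear combination of circular fields. The Lie product formula then approximates each factor uniformly by a finite product of rotations about circular fields. The resulting $\vec v$ has unit length and finitely many harmonics.

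With this $\vec v$ fixed, all the fields $O_{\boldsymbol\beta}\vec v$ have unit length and degree at most some $D$. By Step 2 we can impose $\langle O_{\boldsymbol\beta}\vec v\rangle=0$ together with any multipoles near the root-Kerr values. The resulting curves are closed and have unit speed. They stay within $\epsilon$ of $\vec r_0$ if $\mathcal B$ and $\|\vec v-\vec v_0\|_1$ are small enough.

*Mass bound for closed strings.* Suppose a closed string matches Kerr through order $N$, and set $n=N+1$. Its center of mass is at the origin, so opposite shifts of the two curves make $\langle\vec r_L\rangle=\langle\vec r_R\rangle=0$. Let $R$ be the larger of their radii, say that of $\vec r_L$, and use units with $R=1$. Then $|\vec a_L|$, $|\vec a_R|$ and $a$ are at most $\frac12$.

By Eq. (3), the product $\mathcal F_L^{(h)}\mathcal F_R^{(h)}e^{-2h\vec k\cdot\vec a}$ is the expectation of $e^{\kappa\Xi}$ for a complex random variable with $|\Xi|\le3$. By Eq. (9), it equals $1+O(\kappa^n)$. For $|\kappa|\le\kappa_0:=n/9$, it therefore differs from 1 by at most

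$$
\sum_{\ell\ge n}\frac{(n/3)^\ell}{\ell!}\le\frac32\,\frac{(n/3)^n}{n!}\le\frac3{2e}\Big(\frac e3\Big)^n<1.
$$

So $\mathcal F_L^{(h)}$ has no zeros in this disk.

Write $\log\mathcal F_L^{(h)}=\sum_{j\ge1}\varphi_j\kappa^j$. Its real part is at most $\kappa_0$ in the disk, so Carathéodory's inequality gives $|\varphi_j|\le2\kappa_0^{1-j}$. Moreover $|\varphi_1|\le|\vec a_L|\le\frac12$. Summing the series, we obtain

$$
|\mathcal F_L^{(h)}(\kappa)|\le e^{3|\kappa|/4}\qquad\text{for }|\kappa|\le\kappa_0/9. \tag{A7}
$$

Average over $h$ and apply Cauchy's estimate on the circle $|\kappa|=4\ell/3$. For $1\le\ell\le n/108$ and in every frame, this gives

$$
|\langle Z_L^\ell\rangle|\le\ell!\,\Big(\frac{3e}{4\ell}\Big)^\ell\le e\sqrt\ell\,\Big(\frac34\Big)^\ell.
$$

By Eq. (7), the same bound holds for $|\langle Y_\ell(\vec r_L;\hat n)\rangle|$. Now apply Eq. (20) to $\vec r_L$ with $m=\lfloor n/216\rfloor$, and use $w_\ell\le2\ell+1$:

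$$
\frac{N+2}{216}\,\frac RT\le\langle\mathcal K\rangle\le C_0:=1+e\sum_{\ell\ge1}(2\ell+1)\sqrt\ell\,\Big(\frac34\Big)^\ell<\infty. \tag{A8}
$$

Since $\mu\ge T/(2\pi R)$, this completes (III) with $c_0=1/(432\pi C_0)$.
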